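\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\TBM}{\mathsf{TBM}}
\newcommand{\sTBM}{\mathsf{sTBM}}
\newcommand{\pTBM}{\mathsf{pTBM}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Timelike Ricci curvature and the strong Brunn-Minkowski inequality on branching Lorentzian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

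\begin{abstract}
We show that on a regular globally hyperbolic synthetic spacetime the conditions $\TCD_q(K,N)$, $\TCD_q^*(K,N)$ and $\TCD_q^e(K,N)$ are equivalent and independent of $q\in(0,1)$, with no non-branching assumption. For $K\leq0$ they are also equivalent to the strong timelike Brunn-Minkowski inequality and to its reduced form. For $K>0$ this last equivalence holds on essentially non-branching spaces, and we give a branching space on which it fails. It holds on all spaces once the distortion coefficients are evaluated along the optimal plan.
\end{abstract}

\section{Introduction}

The subject of this paper is the relation between curvature and volume on Lorentzian spaces whose geodesics may branch. McCann \cite{McCann} and Mondino--Suhr \cite{MS} expressed lower bounds on timelike Ricci curvature as convexity of the entropy along optimal transports. On the synthetic spacetimes of \cite{KS,McCannII,Octet} this property has been made into a definition in several ways. Cavalletti and Mondino \cite{CM} use the Boltzmann entropy, which gives $\TCD^e_q(K,N)$. Braun \cite{Braun} uses the R\'enyi entropy, which gives $\TCD_q(K,N)$ and its reduced form $\TCD_q^*(K,N)$. Each condition depends on the exponent $q\in(0,1)$ of the transport cost, and each has a weak form in which fewer pairs of measures are tested.

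All of these conditions imply a Brunn-Minkowski inequality. On metric measure spaces, Magnabosco, Portinale and Rossi proved a converse for weighted manifolds \cite{MPRI}, and for essentially non-branching spaces when the set of midpoints is replaced by the support of an optimal interpolant \cite{MPRII}. Farooqui \cite{F} brought this {\it strong} inequality to the Lorentzian setting. His main theorem says that on timelike $q$-essentially non-branching spaces $\sTBM_q^*(K,N)$ is equivalent to $\TCD^e_q(K,N)$, and that $\sTBM_q(K,N')$ for all $N'>N$ is equivalent to $\TCD_q(K,N)$.

The known equivalences between the curvature conditions themselves also rest on non-branching. Under that assumption Braun \cite{Braun} identified $\TCD^*_q$ with $\TCD_q^e$, and each condition with its weak form. The equivalence of $\TCD_q^*$ and $\TCD_q$ is recorded as a conjecture for non-branching spaces in \cite{MRS}; its metric counterpart is due to Cavalletti and Milman \cite{CMil}. Independence of the exponent was proved for non-branching metric spaces in \cite{ACCMS}, and Akdemir announces a Lorentzian version, again under essential non-branching, in the introduction of \cite{Akd}. We have not seen that proof, and we claim no priority for the non-branching case of part 1 below.

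Here we remove the non-branching assumption, and we determine the signs of $K$ for which Farooqui's theorem needs it. We write $\pTBM$ for the variant of $\sTBM$ in which the distortion coefficients are computed from the lengths of the transport geodesics, and not from all pairs of points in the two sets. The main results are Theorems \ref{main} and \ref{example}.\\

\noindent{\bf Theorem}: {\it Let $X$ be a regular globally hyperbolic measured synthetic spacetime with $\ell_+$ continuous. Let $K\in\R$ and $N>1$.
\begin{enumerate}
\item The conditions $\TCD_q$, $\TCD_q^*$, $\TCD_q^e$, $\pTBM_q$ and $\pTBM_q^*$ with parameters $(K,N)$, and their weak forms, are all equivalent, and do not depend on $q\in(0,1)$.
\item If $K\leq0$, or if $X$ is timelike $q$-essentially non-branching, they are also equivalent to $\sTBM_q(K,N)$ and to $\sTBM_q^*(K,N)$.
\item For every $K>0$ and $N>2$ there is a compact $X$ which satisfies $\sTBM_q(K,N)$ for every $q$, but satisfies $\TCD_q(K,N)$ for no $q$.
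\end{enumerate}}

Part 3 also shows that the ordinary timelike Brunn-Minkowski inequality does not imply $\TCD_q(K,N)$ in general. Whether it does so on non-branching spaces, or when $K\leq0$, is not settled here.

When geodesics branch, the pieces of a transport cannot be treated separately, because their midpoints may overlap. Our proof is arranged so that pieces are separated only by quantities which must agree whenever two geodesics meet. Several ideas are borrowed. Slicing along the level sets of a Kantorovich potential, and the use of second time derivatives of its Hopf--Lax evolution, come from \cite{Cav,CMil,ACCMS}. That volume bounds yield density bounds in branching spaces was discovered by Rajala \cite{Raj}; see \cite{BraunGood} for spacetimes. We obtain such bounds through partial transport, as studied in \cite{CaMc}. Adding a variable to pass from sets to densities goes back to \cite{BL}, and the quadratic problem in Section \ref{marks} is a continuous relative of Fujishige's \cite{Fuj}. The counterexample is in the spirit of \cite{RajII}.

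Section 2 contains the definitions and a criterion for density bounds. In Section 3 we prove density bounds in increasing generality, deduce the equivalences, and construct the counterexample.

\section{Preliminaries}
\subsection{Lorentzian Synthetic Spaces}

We work in the framework of \cite{F}.

\begin{defn}[Synthetic spacetime]
A {\it measured synthetic spacetime} is a Polish space $X$ with a Radon measure $\m$ of full support and an upper semicontinuous function $\ell:X^2\to\{-\infty\}\cup[0,\infty)$. We require that $\ell(x,x)\geq0$, that $\ell(x,y)\geq\ell(x,z)+\ell(z,y)$, and that points with $\ell(x,y)\geq0$ be joined by a {\it geodesic}, that is, a continuous $\gamma:[0,1]\to X$ with $\ell(\gamma_s,\gamma_t)=(t-s)\ell(\gamma_0,\gamma_1)$ for $s\leq t$.
\end{defn}

We write $x\leq y$ if $\ell(x,y)\geq0$, and $x\ll y$, or $(x,y)\in X_\ll^2$, if $\ell(x,y)>0$. The {\it length} of a geodesic is $\ell(\gamma):=\ell(\gamma_0,\gamma_1)$, and $\gamma$ is {\it timelike} if this is positive. The set of points $\gamma_t$, for $\gamma$ a timelike geodesic from $A$ to $B$, is $G_t(A,B)$. Throughout we assume the following.
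\begin{enumerate}
\item {\it (Global hyperbolicity)} $J(A,B):=\{z: x\leq z\leq y\text{ for some }x\in A,\ y\in B\}$ is compact for compact $A,B$.
\item {\it (Continuity)} $\ell_+:=\max\{\ell,0\}$ is continuous.
\item {\it (Regularity)} If $x\leq z\leq z'\leq y$ and $\ell(x,y)=\ell(x,z)+\ell(z',y)>0$, then $z=z'$.
\end{enumerate}

{\bf Remark:} Regularity says that timelike maximizers have no null pieces. It is used in \cite{F} as well, where it is regarded as a consequence of the other axioms. We assume it explicitly, as in \cite{Braun}. All our assumptions are invariant under time reversal.

\begin{lemma}[Compactness of geodesics]\label{compact}
The geodesics whose endpoints lie in a given compact subset of $X_\ll^2$ form a compact set in the uniform topology.
\end{lemma}
\begin{proof}
They form a closed set and stay in a compact part of $X$. If they were not equicontinuous, we would find in the limit points $x\leq z\leq z'\leq y$ with $z\neq z'$, $\ell(x,z)=s\ell(x,y)$ and $\ell(z',y)=(1-s)\ell(x,y)$, where $x\ll y$. This contradicts regularity.
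\end{proof}

\subsection{Optimal Transport on Lorentzian Synthetic Spaces}

Measures are not normalized unless we say so. We write $|\mu|$ for the mass and $\|\cdot\|$ for the total variation norm. To {\it discard} mass is to multiply a measure by a function with values in $[0,1]$. Fix $q\in(0,1)$. A coupling is {\it $q$-optimal} if it maximizes $\int\ell^q$ among couplings with the same marginals, where $(-\infty)^q:=-\infty$.

\begin{defn}[Plans and reroutings]
A {\it plan} is a finite measure $\eta$ on timelike geodesics with endpoints in a compact subset of $X$. We put $\eta_t:=(e_t)_\#\eta$, where $e_t(\gamma):=\gamma_t$. The plan is {\it $q$-optimal} if its endpoint coupling is. A {\it rerouting} of a $q$-optimal plan is another $q$-optimal plan with the same $\eta_0$ and $\eta_1$.
\end{defn}

Every coupling concentrated on $X_\ll^2$ lifts to a plan by measurable selection, and a $q$-optimal one is concentrated on an $\ell^q$-cyclically monotone Borel set \cite[Prop.\ 2.8]{CM}. We use three standard facts.
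\begin{itemize}
\item[(R1)] Discarding mass preserves optimality. If an optimal plan is a countable sum of plans, then rerouting each summand gives a rerouting of the sum.
\item[(R2)] The restriction of an optimal plan to a time interval is optimal. Rerouting the restriction, and gluing back the remaining parts, gives a rerouting of the whole plan.
\item[(R3)] Suppose that $\gamma,\gamma'$ have endpoints in an $\ell^q$-cyclically monotone set and that $\gamma_t=\gamma_t'$, where $0<t<1$. Then $\ell(\gamma)=\ell(\gamma')$, and following $\gamma$ until time $t$ and $\gamma'$ afterwards gives a geodesic of this length. We call this operation {\it switching}. In particular, parts of an optimal plan with disjoint sets of lengths have mutually singular $t$-marginals.
\end{itemize}
Fact (R2) follows from the reverse triangle inequality and the equality case of
\begin{equation}\label{holder}
\sum s_i^{1-q}d_i^q\leq\Big(\sum s_i\Big)^{1-q}\Big(\sum d_i\Big)^q .
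\end{equation}
For (R3), the lengths satisfy $\lambda^q+\lambda'^q\geq(t\lambda+(1-t)\lambda')^q+(t\lambda'+(1-t)\lambda)^q$, and $\lambda\mapsto\lambda^q$ is strictly concave.

\begin{lemma}[Continuous potentials]\label{potentials}
Let $\eta$ be a $q$-optimal plan. After discarding arbitrarily little mass, there are compact sets $A,B$ carrying $\eta_0,\eta_1$, and $\phi\in C(A)$, $\psi\in C(B)$, such that $\ell^q(x,y)\leq\psi(y)-\phi(x)$ on $A\times B$, with equality at the endpoints of $\eta$-a.e.\ geodesic.
\end{lemma}
\begin{proof}
We may assume that the endpoints lie in a compact cyclically monotone set $\Gamma\subset X_\ll^2$. On the second projection of $\Gamma$ put
\[\psi(y):=\sup\sum_{i=0}^{j-1}\big(\ell^q(x_i,y_{i+1})-\ell^q(x_i,y_i)\big)\geq0,\]
the supremum being over finite chains $(x_i,y_i)_{i=0}^j$ in $\Gamma$ with $y_j=y$. Cover $\Gamma$ by $M$ rectangles contained in $X_\ll^2$, and let $L$ bound $\ell^q$ on the product of its projections. If two members of a chain lie in the same rectangle, cyclical monotonicity bounds the part of the sum between them by $L$. Passing repeatedly to the last visit to the current rectangle, we get $\psi\leq2ML$. Extending a chain by one step shows that $\psi(y')\geq\psi(y)+\ell^q(x,y')-\ell^q(x,y)$ for $(x,y)\in\Gamma$. Hence $\phi(x):=\psi(y)-\ell^q(x,y)$ is well defined and satisfies the inequality. Both functions are Borel, and Lusin's theorem completes the proof.
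\end{proof}

\begin{defn}[Chronology and non-branching]
A pair of compactly supported probability measures is {\it $q$-timelike} if it is joined by a $q$-optimal plan. It is {\it $q$-separated} if, moreover, all its $q$-optimal couplings are concentrated on one compact $\ell^q$-cyclically monotone subset of $X_\ll^2$. It is {\it totally timelike} if the product of the supports lies in $X_\ll^2$; such a pair is $q$-separated. These terms apply to compact sets of positive measure through the uniform probability measures $\m_A$. The space is {\it timelike $q$-essentially non-branching} if every $q$-optimal plan with $\eta_0,\eta_1\ll\m$ is concentrated on a set of geodesics, no two of which agree on an interval.
\end{defn}

\subsection{Timelike Curvature-Dimension Conditions}

Fix $K\in\R$ and $N>1$, and put $n:=N-1$. Let $\sin_k$ solve $f''+kf=0$ with $f(0)=0$, $f'(0)=1$. The distortion coefficients are
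\[\sigma_k^{(t)}(\theta):=\frac{\sin_k(t\theta)}{\sin_k(\theta)},\qquad \tau^{(t)}_{K,N}(\theta):=t^{1/N}\sigma_{K/n}^{(t)}(\theta)^{n/N},\]
with $\sigma_k^{(t)}(0)=t$, and $\sigma_k^{(t)}(\theta)=\infty$ if $k\theta^2\geq\pi^2$. The number $\sigma^{(t)}_k(\theta)$ is a non-decreasing log-convex function of $k\theta^2$ \cite[Lem.\ 1.2]{Sturm}. Consequently
\begin{equation}\label{coeff}
\sigma^{(t)}_{K/N}\leq\tau^{(t)}_{K,N},\qquad t\,\big(\tau^{(t)}_{K,N}/t\big)^{N/N'}\geq\tau^{(t)}_{K,N'}\quad(N'\geq N).
\end{equation}
The power series of $\log(\sin x/x)$ gives, uniformly in $t$,
\begin{equation}\label{expansion}
\log\big(\sigma_k^{(t)}(\theta)/t\big)=(1-t^2)\big(k\theta^2/6+O(\theta^4)\big)\qquad(\theta\to0).
\end{equation}
If $\rho$ is the density of the absolutely continuous part of a probability measure $\mu$, then $S_N(\mu):=-\int\rho^{1-1/N}d\m$. We put $\Ent(\mu):=\int\rho\log\rho\,d\m$ if $\mu\ll\m$, and $+\infty$ otherwise, and $U_N:=e^{-\Ent/N}$.

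\begin{defn}[Curvature-dimension conditions]
The space satisfies $\TCD_q(K,N)$ if every $q$-timelike pair $\mu_i=\rho_i\m$, $i=0,1$, is joined by a $q$-optimal plan $\eta$ such that, for all $t\in(0,1)$ and $N'\geq N$,
\[-S_{N'}(\eta_t)\geq\int\tau^{(1-t)}_{K,N'}(\ell(\gamma))\rho_0(\gamma_0)^{-1/N'}+\tau^{(t)}_{K,N'}(\ell(\gamma))\rho_1(\gamma_1)^{-1/N'}d\eta(\gamma).\]
For $\TCD_q^*(K,N)$ one replaces $\tau_{K,N'}$ by $\sigma_{K/N'}$. For $\TCD^e_q(K,N)$ one requires instead
\[U_N(\eta_t)\geq\sigma_{K/N}^{(1-t)}(\Lambda)U_N(\mu_0)+\sigma_{K/N}^{(t)}(\Lambda)U_N(\mu_1),\qquad\Lambda^2:=\int\ell(\gamma)^2d\eta.\]
\end{defn}

\begin{defn}[Strong Brunn-Minkowski inequalities]
The space satisfies $\sTBM_q(K,N)$ if for every $q$-timelike pair of compact sets $(A,B)$ there is a $q$-optimal plan $\eta$ from $\m_A$ to $\m_B$ such that
\[\m(\spt\eta_t)^{1/N}\geq\tau_{K,N}^{(1-t)}(\Theta)\m(A)^{1/N}+\tau_{K,N}^{(t)}(\Theta)\m(B)^{1/N}\qquad\text{for all }t\in(0,1).\]
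Here $\Theta$ is the infimum of $\ell_+$ on $A\times B$ if $K\geq0$, and the supremum if $K<0$. The {\it planwise} inequality $\pTBM_q(K,N)$ is the same statement with $\Theta$ the $\eta$-essential infimum, respectively supremum, of $\ell(\gamma)$. The reduced inequalities $\sTBM_q^*$ and $\pTBM_q^*$ have $\sigma_{K/N}$ in place of $\tau_{K,N}$.
\end{defn}

The {\it weak form} of any of these conditions tests only $q$-separated pairs. The weak conditions of \cite{CM,Braun} test an intermediate class of pairs, so our results cover them too.

\subsection{A Criterion for Density Bounds}

The next two lemmas convert lower bounds on volumes into upper bounds on densities.

\begin{lemma}[Density criterion]\label{criterion}
Let $f_0,f_1,f$ be continuous maps from a compact metric space $\Omega$ to compact metric spaces, let $c\in C(\Omega)$, and let $\nu$ be a finite measure on the target of $f$. Let $\eta$ maximize $\int c$ among the measures on $\Omega$ with the same images under $f_0$ and $f_1$. Suppose that
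\[\int g\,d\eta\leq\int_0^\infty\nu\big(f(\{g\geq\chi\})\big)\,d\chi\]
whenever $g=\Lambda c+\alpha\circ f_0+\beta\circ f_1$, with $\Lambda>0$ and $\alpha,\beta$ continuous. Then some maximizer $\eta'$ satisfies $f_\#\eta'\leq\nu$.
\end{lemma}
\begin{proof}
Let $h\geq0$ be continuous. By Kantorovich duality, the minimum of $\int(h\circ f-\Lambda c)$ over the competitors is the supremum of $\int(g-\Lambda c)\,d\eta$ over those $g$ with $g\leq h\circ f$. For such $g$ the hypothesis gives $\int g\,d\eta\leq\int h\,d\nu$. So some competitor $\eta'$ satisfies
\[\int h\circ f\,d\eta'+\Lambda\Big(\int c\,d\eta-\int c\,d\eta'\Big)\leq\int h\,d\nu.\]
Letting $\Lambda\to\infty$, we obtain a maximizer with $\int h\circ f\,d\eta'\leq\int h\,d\nu$. The maximizers form a compact convex set, so by the minimax theorem one of them works for all $h$.
\end{proof}

\begin{lemma}[Partial transport]\label{layer}
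Let $\mathcal K$ be the set of measures on $\Omega$ whose images under $f_0,f_1$ are dominated by two given finite measures. Let $g:\Omega\to[-\infty,\infty)$ be upper semicontinuous, and let $\pi_\chi$ maximize $\int(g-\chi)\,d\pi$ over $\mathcal K$. Then $\pi_\chi$ is concentrated on $\{g\geq\chi\}$, and $\max_{\mathcal K}\int g\,d\pi=\int_0^\infty|\pi_\chi|\,d\chi$.
\end{lemma}
\begin{proof}
Mass on $\{g<\chi\}$ could be discarded at a profit. The maximal value is a convex Lipschitz function of $\chi$, vanishes for large $\chi$, and has $-|\pi_\chi|$ as a subgradient.
\end{proof}

\section{Main Results}

\subsection{Curvature Bounds Give Brunn-Minkowski Inequalities}

\begin{prop}\label{easy}
The condition $\TCD_q$ implies $\TCD_q^*$ and $\pTBM_q$. Each of $\TCD_q^*$, $\TCD^e_q$ and $\pTBM_q$ implies $\pTBM_q^*$. Moreover $\pTBM_q\Rightarrow\sTBM_q\Rightarrow\sTBM_q^*$ and $\pTBM_q^*\Rightarrow\sTBM_q^*$. The same holds for the weak forms.
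\end{prop}
\begin{proof}
By Jensen's inequality $-S_N(\mu)$ and $U_N(\mu)$ are at most $\m(\spt\mu)^{1/N}$, and both equal $\m(A)^{1/N}$ for $\mu=\m_A$. Now use \eqref{coeff} and the monotonicity of the coefficients.
\end{proof}

For the converse we assume, until the end of Section \ref{equivalence}, the following hypothesis.
\begin{itemize}
\item[(H)] For some $p\in(0,1)$, either weak $\pTBM^*_p(K,N)$ holds, or weak $\sTBM_p^*(K,N)$ holds and, in case $K>0$, the space is timelike $p$-essentially non-branching.
\end{itemize}
The exponent $q\in(0,1)$ below is unrelated to $p$.

\subsection{Brunn-Minkowski Spacetimes Admit Contracting Plans}

The results of this subsection also hold with time reversed.

\begin{lemma}[Dirac targets]\label{dirac}
For each $L$ there is $C$ such that $\m(G_t(A,y))\geq(1-t)^C\m(A)$ whenever $A$ is compact and $0<\ell(\cdot,y)\leq L$ on $A$. Moreover, a compact set $Z$ is $\m$-null if no two of its points are related by $\ll$ and each of its points has a non-empty chronological future.
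\end{lemma}
\begin{proof}
Choose $C$ with $\sigma_{K/N}^{(1-t)}(\theta)^N\geq(1-t)^C$ for $\theta\leq L+1$. Apply (H) to $A$ and compact sets $B_j$ of positive measure shrinking to $y$. By Lemma \ref{compact}, the sets $G_t(A,B_j)$ eventually lie in any neighbourhood of $G_t(A,y)$, and the first claim follows.

For the second, a finite covering reduces us to the case $Z\times\{y\}\subset X_\ll^2$. The sets $G_t(Z,y)$ are disjoint from $Z$, and lie in any given neighbourhood of $Z$ for small $t>0$. So every neighbourhood has measure at least $2\m(Z)$.
\end{proof}

\begin{lemma}[Contracting reroutings]\label{contract}
Let $\eta$ be a $q$-optimal plan.
\begin{enumerate}
\item If $\eta_0$ has bounded density, the lengths are bounded away from zero, and $t<1$, then some rerouting $\eta'$ has bounded density at time $t$.
\item If $\eta_0\ll\m$, then some rerouting $\eta'$ satisfies $\|\eta_t'-\eta_0\|\to0$ as $t\to0$.
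\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $A:=\spt\eta_0$ and $B:=\spt\eta_1$ satisfy $A\times B\subset X_\ll^2$, and that $\eta_0\leq D\m$. We claim that for each $t<1$ there is a rerouting with
\begin{equation}\label{mcp}
\eta_t'\leq D(1-t)^{-C}\m .
\end{equation}
Apply Lemma \ref{criterion} to the geodesics from $A$ to $B$, with $f_i=e_i$, $f=e_t$ and $c=\ell^q$. Given $g=\Lambda\ell^q+\alpha+\beta$ and $\epsilon>0$, choose finitely many $y_j\in B$ and {\it distinct} numbers $\beta_j\leq\beta(y_j)$ such that
\[\bar g(x):=\max_j\{\Lambda\ell^q(x,y_j)+\alpha(x)+\beta_j\}\geq\max_{y\in B}g(x,y)-\epsilon .\]
Let $A_j$ be the set where $\bar g\geq\chi$ and the index $j$ attains the maximum. The sets $G_t(A_j,y_j)$ are disjoint. Indeed, if geodesics from $x\in A_j$ to $y_j$ and from $x'\in A_k$ to $y_k$ meet at time $t$, then by (R3) the four values of $\ell$ on $\{x,x'\}\times\{y_j,y_k\}$ agree, which forces $\beta_j=\beta_k$. Lemma \ref{dirac} therefore gives
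\[D(1-t)^{-C}\m(e_t\{g\geq\chi\})\geq D\m(\{\bar g\geq\chi\})\geq\eta_0(\{\bar g\geq\chi\}).\]
Integrating in $\chi$ and letting $\epsilon\to0$ verifies the criterion.

In part 1 the plan is a finite sum of plans of this kind. In part 2 it is a countable sum of such plans with $\eta_0=D\m|_A$, and by dominated convergence it suffices to treat one of them. By compactness there is $t_0>0$ such that $\gamma_t\ll y$ for all $t\leq t_0$, all $y\in B$ and all geodesics $\gamma$ from $A$ to $B$. Using (R2), apply the claim successively at the times $1-(1-\epsilon)^j\leq t_0$, and let $\epsilon\to0$. This yields one rerouting satisfying \eqref{mcp} for all $t<t_0$. Since $\spt\eta'_t$ lies in any neighbourhood of $A$ for small $t$, we get $\|\eta_t'-\eta_0\|\to0$.
\end{proof}

\subsection{Density Bounds between Thin Slabs}

The two-sided inequality in (H) is used only in the following proposition.

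\begin{prop}[Aligned plans]\label{slab}
Let $I_0,I_1$ be compact intervals of positive length with $I_1-I_0\subset[d_-,d_+]$, where $d_->0$ and $Kd_+^2<N\pi^2$. Let $T:I_0\to I_1$ be the increasing affine bijection. Let $A_i$ be compact and $u_i:A_i\to I_i$ continuous, with
\[\ell(x,y)\leq u_1(y)-u_0(x)\quad\text{on }A_0\times A_1 .\]
Call a geodesic from $x\in A_0$ to $y\in A_1$ {\rm aligned} if equality holds and $u_1(y)=Tu_0(x)$. Let $\eta$ be concentrated on aligned geodesics, with $\eta_i\leq\m/v_i$ for $i=0,1$, and let $t\in(0,1)$. Then some plan $\eta'$ on aligned geodesics has the same endpoint marginals and satisfies $\eta_t'\leq\m/v$, where
\[v^{1/N}:=\sigma_{K/N}^{(1-t)}(d)v_0^{1/N}+\sigma_{K/N}^{(t)}(d)v_1^{1/N},\qquad d:=\begin{cases}d_-&K\geq0,\\ d_+&K<0.\end{cases}\]
\end{prop}
\begin{proof}
Define $v_\delta$ like $v$, with $d_--\delta$ in place of $d_-$. By compactness it suffices to prove the bound with $v_\delta$ for each small $\delta>0$.

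\paragraph{Step 1: Reduction to a partial transport problem.}
Let $f$ be a primitive of $p(Tr-r)^{p-1}$ on $I_0$, and put $k(Tr):=f(r)+(Tr-r)^p$. Differentiating in $r$ shows that $f(r)+(r'-r)^p\leq k(r')$, with equality only for $r'=Tr$. Hence
\[\Delta(x,y):=k(u_1(y))-f(u_0(x))-\ell^p(x,y)\geq0\]
is lower semicontinuous and vanishes exactly at the endpoints of aligned geodesics. In particular aligned plans are $p$-optimal, and switching preserves alignment.

We apply Lemma \ref{criterion} to the aligned geodesics, with $c=0$. Fix continuous $\alpha,\beta$ and put $g:=\alpha+\beta-\Lambda\Delta$ on $A_0\times A_1$. Take $\Lambda$ so large that $\ell\geq d_--\delta$ on $\{g\geq-1\}$. Let $Z_\Lambda(\chi)$ be the set of $t$-midpoints of pairs with $g\geq\chi$. As $\Lambda\to\infty$ these compact sets decrease to the set of $t$-midpoints of aligned geodesics with $\alpha+\beta\geq\chi$. So it suffices to show that
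\begin{equation}\label{slabgoal}
v_\delta\int(\alpha+\beta)\,d\eta\leq\int_0^\infty\m(Z_\Lambda(\chi))\,d\chi .
\end{equation}
Choose finitely many disjoint compact {\it cells} in each $A_i$, of small diameter and carrying almost all of $\eta_i$. The function $g-\Lambda\ell^p$ is the sum of a continuous function of $x$ and one of $y$. Replace each of these by its minimum on each cell, and call the resulting function $\bar g\leq g$. Let $\mathcal K$ consist of the measures on the product of the unions of cells with marginals at most $\m/v_0$ and $\m/v_1$. Then $\max_{\mathcal K}\int\bar g$ is at least $\int(\alpha+\beta)\,d\eta$, up to an arbitrarily small error. By Lemma \ref{layer}, \eqref{slabgoal} follows if every maximizer $\pi\neq0$ of $\int(\bar g-\chi)$, for $\chi>0$, satisfies $\m(Z_\Lambda(\chi))\geq v_\delta|\pi|$.

\paragraph{Step 2: The maximizer has uniform marginals.}
Let $\pi_0,\pi_1$ be the marginals of $\pi$, with supports $A,B$. For a cell $C\subset A_0$, let $\omega:=(\m/v_0-\pi_0)|_C$ and $Z:=A\cap\spt\omega$. Suppose $x\ll x'$ with $x,x'\in Z$. Then we can move a little of the source mass of $\pi$ from near $x'$ to the unused capacity $\omega$ near $x$, keeping its targets. This strictly increases $\ell^p$ and leaves $\bar g-\Lambda\ell^p$ unchanged, contradicting maximality. Lemma \ref{dirac} now gives $\m(Z)=0$, so $\omega(A)=0$. Hence $\pi_0=\m|_A/v_0$, and similarly $\pi_1=\m|_B/v_1$.

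\paragraph{Step 3: Applying the Brunn-Minkowski inequality.}
Every $p$-optimal coupling of $\pi_0$ and $\pi_1$ is again a maximizer, so it is concentrated on $\{\bar g\geq\chi\}$. The maximizers also maximize the integral of the continuous cost $\max\{\bar g-\chi,-1\}$. The contact set of continuous Kantorovich potentials for this cost, intersected with $\{\bar g\geq\chi\}$, is compact and $\ell^p$-cyclically monotone. Thus $(A,B)$ is $p$-separated.

The plan provided by (H) has lengths in $[d_--\delta,d_+]$, and its $t$-marginal is supported in $Z_\Lambda(\chi)$. Since $\m(A)=v_0|\pi|$ and $\m(B)=v_1|\pi|$, the planwise inequality gives $\m(Z_\Lambda(\chi))\geq v_\delta|\pi|$. The inequality $\sTBM_p^*$ gives the same bound if $K\leq0$, because $\ell\leq d_+$ on all of $A_0\times A_1$. It also does so if $K>0$ and $\ell\geq d_--\delta$ on all of $A_0\times A_1$.

\paragraph{Step 4: The non-branching case with $K>0$.}
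Take finite Borel partitions of $A_0$ and $A_1$ so fine that $\ell\geq d_--\delta$ on the closure of every rectangle charged by $\eta$. Apply Step 3 to the part of $\eta$ in each rectangle. It remains to see that two of the resulting plans $\eta^1,\eta^2$ have mutually singular $t$-marginals. We use the mixing argument of \cite{RS}. Their rectangles have disjoint first factors or disjoint second factors; say the first. Distribute a point $z$ according to $\eta_t^1\wedge\eta_t^2$. Given $z$, choose a future according to $\eta^1$, and independently a past according to $\eta^1$ or $\eta^2$ with equal probability. This gives an aligned plan with absolutely continuous endpoint marginals in which the future does not determine the past. By essential non-branching it is zero.
\end{proof}

\subsection{Slicing an Optimal Plan}\label{slicing}

In this subsection and the next we fix compact sets $A,B$ and continuous functions $\phi,\psi$ with $\ell^q(x,y)\leq\psi(y)-\phi(x)$ on $A\times B$. We also fix $0<\lambda_-<\lambda_+$, a time $b\in(0,1/2)$, and a number $\kappa$ with
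\[\kappa<\pi^2,\qquad n\kappa<K\lambda^2\quad\text{for all }\lambda\in[\lambda_-,\lambda_+].\]
Let $\G$ be the compact set of geodesics from $A$ to $B$ with $\ell(\gamma)^q=\psi(\gamma_1)-\phi(\gamma_0)$ and $\ell(\gamma)\in[\lambda_-,\lambda_+]$. It is closed under switching. Measures on $\G$ are $q$-optimal, and rerouting one on a compact subinterval of $(0,1)$ gives a measure on $\G$. The {\it label} of $\gamma\in\G$ is
\[a:=\phi(\gamma_0)+b\,\ell(\gamma)^q=\psi(\gamma_1)-(1-b)\ell(\gamma)^q .\]

\begin{lemma}[Geodesics with a common label]\label{rays}
If $\gamma,\gamma'\in\G$ have the same label and have lengths $\lambda,\lambda'$, then
\[\ell(\gamma_s,\gamma'_{s'})\leq(s'-b)\lambda'-(s-b)\lambda\qquad\text{for }s,s'\in[b,1-b].\]
If equality holds, then $\lambda=\lambda'$, and any geodesic from $\gamma_s$ to $\gamma'_{s'}$ extends by $\gamma|_{[0,s]}$ and $\gamma'|_{[s',1]}$ to a member of $\G$ with the same label.
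\end{lemma}
\begin{proof}
We have
\[s\lambda+\ell(\gamma_s,\gamma'_{s'})+(1-s')\lambda'\leq\ell(\gamma_0,\gamma_1')\leq\big(b\lambda^q+(1-b)\lambda'^q\big)^{1/q}\leq b\lambda+(1-b)\lambda',\]
and the last inequality is strict unless $\lambda=\lambda'$.
\end{proof}

Let $\T:=\{(s,\gamma_s):\gamma\in\G,\ b\leq s\leq1-b\}$. By (R3), the length $\lambda$ and the label $a$ are continuous functions on this compact set. The function $\vartheta$ below measures how the distance between neighbouring labels has changed since time $b$.

\begin{lemma}[Thickness]\label{thickness}
There are a Borel function $\vartheta_s(z)$ on $[b,1-b]\times J(A,B)$, bounded above and away from zero, with $\vartheta_b=1$, and a set of {\rm good} times, of full measure and containing $b$, with the following properties. Write $\m_s:=\vartheta_s^{-1}\m|_{J(A,B)}$.
\begin{enumerate}
\item The map $(s,z)\mapsto(a,z)$ is injective on $\T$, and pushes $q\lambda^q\,d\m_s\,ds$ forward to the restriction of $d\m\,da$ to its image.
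\item If $s$ is good, then $\epsilon^{-1}\int_{|r-s|<\epsilon}\|\m_r-\m_s\|\,dr\to0$ as $\epsilon\to0$.
\item If $b<s<s'$ are good and $t=(s-b)/(s'-b)$, then $\vartheta_s(\gamma_s)\geq1-t+t\vartheta_{s'}(\gamma_{s'})$ for all $\gamma\in\G$ with $\gamma_s,\gamma_{s'}$ outside an $\m$-null set.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\phi_s(z):=\max_{x\in A}\{\phi(x)+s^{1-q}\ell^q(x,z)\}$. By \eqref{holder},
\begin{equation}\label{hopflax}
\phi_{s'}(z')\geq\phi_s(z)+(s'-s)^{1-q}\ell^q(z,z')\qquad(0<s<s').
\end{equation}
Also $\phi_1\leq\psi$ on $B$. So for $z=\gamma_s$, with $\gamma\in\G$ of length $\lambda$,
\[\phi(\gamma_0)+r^{1-q}(s\lambda)^q\leq\phi_r(z)\leq\psi(\gamma_1)-(1-r)^{1-q}((1-s)\lambda)^q\qquad(0<r<1),\]
with equality at $r=s$. Hence on $\T$ we have $\partial_s\phi_s=(1-q)\lambda^q$ and $a=\phi_s-(s-b)\lambda^q$. Both are Lipschitz in $s$ on each fibre of $\T$, because the two bounds have uniformly bounded second derivatives.

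For fixed $z$, $\phi_s(z)$ is a convex function of $s^{1-q}$, so it is twice differentiable at almost every $s$. At such points of $\T$ define $j$ by $\partial_s^2\phi_s=-q(1-q)\lambda^qj$. The two bounds give $-1/(1-s)\leq j\leq1/s$. Put
\[\vartheta^{-1}:=1-(s-b)j\in[b,1/b]\]
at these points, and $\vartheta:=1$ elsewhere. Then $\partial_sa=-q\lambda^q/\vartheta$ almost everywhere on each fibre. Injectivity follows from Lemma \ref{rays}, applied in both directions to $\gamma_s=\gamma'_{s'}$. The one-dimensional area formula now gives property 1.

Call $s>b$ good if property 2 holds at $s$ and $j(s,z)$ exists for $\m$-a.e.\ $z$ with $(s,z)\in\T$. Almost every time is good, by the theorems of Lebesgue and Fubini. Property 2 holds at $b$ because $j$ is bounded.

For property 3, let $j,\vartheta$ and $j',\vartheta'$ be the values at $(s,\gamma_s)$ and $(s',\gamma_{s'})$. Equality holds in \eqref{hopflax} at these points. Expanding to second order in the two times gives
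\[j'\xi'^2\leq j\xi^2+\frac{(\xi'-\xi)^2}{s'-s}\qquad\text{for all }\xi,\xi'\in\R.\]
Take $\zeta:=j'\vartheta'$, $\xi':=1+(s'-b)\zeta=\vartheta'$ and $\xi:=1+(s-b)\zeta=1-t+t\vartheta'>0$. The inequality becomes $\zeta\leq j\xi$. Thus $\xi\leq1+(s-b)j\xi$, which says $\xi\leq\vartheta$.
\end{proof}

For good times $s_0<s<s_1$ we write $t:=(s-s_0)/(s_1-s_0)$ and
\[\omega_0:=\sigma_\kappa^{(1-t)}(s_1-s_0),\qquad\omega_1:=\sigma_\kappa^{(t)}(s_1-s_0),\qquad F(h_0,h_1):=\big(\omega_0h_0^{1/n}+\omega_1h_1^{1/n}\big)^n.\]
The next bound has exponent $n=N-1$. This is where the reduced inequality is upgraded to the sharp one.

\begin{prop}[Transversal density bound]\label{transversal}
If a measure $\eta$ on $\G$ satisfies $\eta_{s_i}\leq\m_{s_i}/h_i$ for constants $h_0,h_1>0$, then some measure $\eta'$ on $\G$ has the same marginals at times $s_0,s_1$ and satisfies $\eta'_s\leq\m_s/F(h_0,h_1)$.
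\end{prop}
\begin{proof}
We first treat the case in which $s_1-s_0$ is below a threshold depending only on $K,N,\kappa,\lambda_\pm$.

\paragraph{Step 1: Forming thin slabs.}
By Lemma \ref{contract} on $[s_0,s]$, and its time reversal on $[s,s_1]$, we may assume that $\|\eta_r-\eta_{s_i}\|\to0$ as $r\to s_i$ within $[s_0,s_1]$. Fix $w_0,w_1>0$, and let $\epsilon$ be small. Let $\bar\lambda$ be the length $\lambda$ of $\gamma$ rounded down to a multiple of $\epsilon^2$. With $e$ uniform on $[0,1]$ and independent of $\gamma$, put
\[u_0:=\bar\lambda(s_0-b+\epsilon w_0e),\qquad u_1:=\bar\lambda(s_1-b-\epsilon w_1(1-e)),\qquad S_i:=b+u_i/\lambda .\]
Given $\gamma$, the times $S_0,S_1$ are uniform on intervals whose ends are within $O(\epsilon^2)$ of those of $[s_0,s_0+\epsilon w_0]$ and $[s_1-\epsilon w_1,s_1]$. By our assumption and Lemma \ref{thickness}(2), after discarding mass $o(1)$ the law of $(S_i,\gamma_{S_i})$ is at most $(\epsilon w_ih_i)^{-1}d\m_r\,dr$. By Lemma \ref{thickness}(1), for each value of $\bar\lambda$ the law of $(a,\gamma_{S_i})$ is therefore at most $v_i^{-1}d\m\,da$, where $v_i:=q\bar\lambda^q\epsilon w_ih_i$.

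\paragraph{Step 2: Rerouting the slabs.}
Fix $\bar\lambda$ and disintegrate with respect to Lebesgue measure in $a$. A point with a given label determines its time $r$ and its length $\lambda$ continuously, so $(r-b)\lambda$ is a continuous function of the point. It takes the values $u_0,u_1$ at the ends of $\gamma|_{[S_0,S_1]}$. By Lemma \ref{rays}, these segments are aligned in the sense of Proposition \ref{slab}, with $d_\pm=\bar\lambda(s_1-s_0)+O(\epsilon)$.

Choose $\kappa'>\kappa$ with $n\kappa'<K\lambda^2$ on $[\lambda_-,\lambda_+]$. For small $\epsilon$, Proposition \ref{slab} gives new segments whose $t$-midpoints have density at most $1/(q\bar\lambda^q\epsilon W)$, where
\[W^{1/N}:=\sum_{i=0,1}\sigma^{(t_i)}_{n\kappa'/N}(s_1-s_0)\,(w_ih_i)^{1/N},\qquad t_0:=1-t,\quad t_1:=t .\]
The admissible outputs form a Borel family of non-empty compact sets, so we can choose them measurably in $a$.

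By Lemma \ref{rays}, each new segment extends to some $\gamma\in\G$ with the same label, whose length is that attached to the initial point of the segment. This geodesic reaches the $t$-midpoint at the time $S=b+(t_0u_0+t_1u_1)/\lambda$. Thus $S$ lies in a fixed interval around $s$ of length $\epsilon w+O(\epsilon^2)$, where $w:=t_0w_0+t_1w_1$. Since $(a,\gamma_S)$ determines $\lambda$, different values of $\bar\lambda$ do not overlap. Changing variables back, the law of $(S,\gamma_S)$ is at most $(1+o(1))(\epsilon W)^{-1}d\m_r\,dr$ on that interval.

Let $\epsilon\to0$. By compactness of $\G$ and Lemma \ref{thickness}(2), we obtain $\eta'$ with the right marginals at $s_0,s_1$ and with $\eta_s'\leq(w/W)\m_s$. By the equality case of H\"older's inequality we can choose $w_0,w_1$ so that
\[(W/w)^{1/n}=\sum_{i=0,1}t_i^{-1/n}\,\sigma^{(t_i)}_{n\kappa'/N}(s_1-s_0)^{N/n}\,h_i^{1/n}.\]
As $\kappa'>\kappa$, \eqref{expansion} shows that the coefficient of $h_i^{1/n}$ is at least $\omega_i$ when $s_1-s_0$ is small.

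\paragraph{Step 3: Long intervals.}
We globalize in time, in the spirit of \cite{BS}. Assume $\eta\neq0$, and take a fine partition $s_0=r_0<\dots<r_M=s_1$ by good times which includes $s$. For a measure $\eta'$ on $\G$ with the given marginals at $s_0,s_1$, and for $0<i<M$, let $y_i\geq0$ be the largest number with $y_i^n\eta'_{r_i}\leq\m_{r_i}$. Put $y_0:=h_0^{1/n}$ and $y_M:=h_1^{1/n}$. The product of the $y_i$ is bounded and upper semicontinuous in $\eta'$, and repeated use of Lemma \ref{contract}(1) makes it positive. Choose $\eta'$ to maximize it.

Step 2 and switching allow us to change the marginal at one time $r_i$ only. So by maximality, $y_i$ is at least the value at $r_i$ of the solution of $y''+\kappa y=0$ through $(r_{i\pm1},y_{i\pm1})$. Let $\bar y$ be the solution through $(r_0,y_0)$ and $(r_M,y_M)$, which is positive because $\kappa<\pi^2$. Each ratio $y_i/\bar y(r_i)$ is at least a strict convex combination of its two neighbours, so all the ratios are at least $1$. Finally $\bar y(s)^n=F(h_0,h_1)$.
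\end{proof}

\subsection{Non-Constant Densities}\label{marks}

To handle variable densities we attach to each particle a {\it mark} $r>0$, and we give the marks the reference measure $\varrho(r)\,dr$, where $\varrho(r):=nr^{-n-1}$. Fix good times $s_0<s<s_1$, and let $R$ be the compact set of triples $(x,z,y)=(\gamma_{s_0},\gamma_s,\gamma_{s_1})$ with $\gamma\in\G$. By switching, if $(x,z,y)$ and $(x',z,y')$ lie in $R$, then so does $(x,z,y')$.

\begin{prop}[Density bound with marks]\label{marked}
Let $I\subset(0,\infty)$ be a compact interval. Consider a measure on $R\times I^2$ under which the laws of $(x,r_0)$ and $(y,r_1)$ are at most $\m_{s_0}\otimes\varrho$ and $\m_{s_1}\otimes\varrho$. Among the measures with these two laws which maximize $\int r_0r_1$, there is one under which the law of $(z,\omega_0r_0+\omega_1r_1)$ is at most $\m_s\otimes\varrho$.
\end{prop}
\begin{proof}
Put $\xi_i:=\omega_ir_i$ and $h:=\xi_0+\xi_1$. Let $g=\Lambda r_0r_1+\alpha(x,r_0)+\beta(y,r_1)$, with $\Lambda>0$ and $\alpha,\beta$ continuous. Let $\pi$ maximize $\int(g-\chi)$ subject to the two upper bounds, and let $E$ be the image of $\{g\geq\chi\}$ under $(z,h)$. By Lemmas \ref{criterion} and \ref{layer}, it suffices to prove that $|\pi|\leq(\m_s\otimes\varrho)(E)$.

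\paragraph{Step 1: Potentials.}
By duality, the maximum equals the infimum of $\int U\,d(\m_{s_0}\otimes\varrho)+\int V\,d(\m_{s_1}\otimes\varrho)$ over continuous $U,V\geq0$ with $U(x,r_0)+V(y,r_1)\geq g-\chi$. By truncation, and inf-convolution with a modulus of continuity of $g$, we may take a minimizing sequence which is bounded and equicontinuous in the marks. By Mazur's lemma, convex combinations converge for almost every $x$ and $y$, uniformly in the marks. We delete the exceptional $x$ and $y$ from $R$; this is harmless, since all measures below have absolutely continuous $x$- and $y$-marginals. The limits $U,V\geq0$ are bounded, Borel, and continuous in the marks. They satisfy $U+V\geq g-\chi$, with equality $\pi$-a.e.

Put $\Phi(x,\xi_0):=\omega_0\omega_1\Lambda^{-1}(U-\alpha)+\xi_0^2/2$ and $\Psi(y,\xi_1):=\omega_0\omega_1\Lambda^{-1}(V-\beta+\chi)+\xi_1^2/2$. Then
\[\Phi(x,\xi_0)+\Psi(y,\xi_1)\geq(\xi_0+\xi_1)^2/2\]
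on $R\times I^2$. Equality holds $\pi$-a.e., and it implies $g\geq\chi$. The Legendre transforms in the marks therefore satisfy
\begin{equation}\label{legendre}
\Phi^*(x,h)+\Psi^*(y,h)\leq h^2/2\qquad\text{on }R,\text{ for all }h\in\R .
\end{equation}
Let $R_h$ be the set of triples where equality holds. On $R_h$ both convex functions are differentiable at $h$. Their derivatives $\xi_0(x,h)$ and $\xi_1(y,h)$ are the maximizers in the Legendre transforms, and add up to $h$. Consequently $(z,h)\in E$ on $R_h$. For $\pi$-a.e.\ point, the triple lies in $R_h$ with $h=\xi_0+\xi_1$, and the marks are these derivatives.

\paragraph{Step 2: Slicing by $h$.}
Fix $x$, and suppose $x$ occurs in $R_h$. By \eqref{legendre} and convexity,
\[0\leq\Phi^*(x,h')-\Phi^*(x,h)-\xi_0(x,h)(h'-h)\leq(h'-h)^2/2 .\]
So $h\mapsto\xi_0(x,h)$ is $1$-Lipschitz on the set of such $h$. The area formula shows that the law of $(x,h)$ under $\pi$ is at most $P^{-1}\partial_h^2\Phi^*\,d\m_{s_0}dh$, where $P:=\omega_0/\varrho(\xi_0/\omega_0)$. Likewise the law of $(y,h)$ is at most $Q^{-1}\partial_h^2\Psi^*\,d\m_{s_1}dh$, where $Q:=\omega_1/\varrho(\xi_1/\omega_1)$. On $R_h$ the two second derivatives, where they exist, add up to at most $1$. We can therefore write $\pi=\int\pi_h\,dh$, where for almost every $h$ the measure $\pi_h$ lives on $R_h$, and the densities $\rho_0,\rho_1$ of its $x$- and $y$-marginals with respect to $\m_{s_0},\m_{s_1}$ satisfy
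\begin{equation}\label{linear}
P(x)\rho_0(x)+Q(y)\rho_1(y)\leq1\qquad\pi_h\text{-a.e.}
\end{equation}
It remains to show that $|\pi_h|\leq\varrho(h)\m_s(E_h)$, where $E_h:=\{z:(z,h)\in E\}$.

\paragraph{Step 3: Balancing a slice.}
Fix $h$. Over measures $\pi'$ on $R_h$ with square integrable marginal densities $\rho_0',\rho_1'$, maximize
\[\mathcal E(\pi'):=2|\pi'|-\int P\rho_0'^2\,d\m_{s_0}-\int Q\rho_1'^2\,d\m_{s_1}.\]
A measure on $R$ lives on $R_h$ exactly when $\int(h^2/2-\Phi^*-\Psi^*)=0$. This condition involves only the $x$- and $y$-marginals, and is preserved by weak $L^2$ convergence of their densities. As $P,Q$ are bounded above and away from zero, a maximizer $\pi^*$ exists; call its densities $\rho_0^*,\rho_1^*$. Scaling gives $\mathcal E(\pi^*)=|\pi^*|$, and \eqref{linear} gives $\mathcal E(\pi_h)\geq|\pi_h|$. Hence $|\pi^*|\geq|\pi_h|$. Adding a small multiple of any admissible measure shows that
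\begin{equation}\label{euler}
P\rho_0^*(x)+Q\rho_1^*(y)\geq1
\end{equation}
almost everywhere for that measure. By scaling, equality holds for $\pi^*$, and hence for every measure on $R$ with the same $x$- and $y$-marginals.

Where equality holds, H\"older's inequality in the form
\[\Big(\sum\omega_ir_i\Big)^{n+1}\leq\Big(\sum\omega_i(\rho_i^*)^{-1/n}\Big)^n\sum\omega_ir_i^{n+1}\rho_i^*\]
gives $F(1/\rho_0^*,1/\rho_1^*)\geq1/\varrho(h)$. Given $\delta>0$, cut $\pi^*$ into countably many pieces according to the value of
\begin{equation}\label{type}
\big(\xi_0(x,h),\,P\rho_0^*(x)\big)=\big(h-\xi_1(y,h),\,1-Q\rho_1^*(y)\big).
\end{equation}
If the cutting is fine enough, $\rho_0^*$ and $\rho_1^*$ are nearly constant in ratio on each piece. Proposition \ref{transversal} then replaces each piece by a measure on $R$ with the same $x$- and $y$-marginals, whose $z$-marginal is at most $(1+\delta)\varrho(h)\m_s$. The new pieces live on $R_h$, so their $z$-marginals live on $E_h$.

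These $z$-marginals are mutually singular. To see this, add up the new pieces and make $x$ and $y$ conditionally independent given $z$. By switching, the result is a measure on $R$ with the $x$- and $y$-marginals of $\pi^*$. It therefore lives on $R_h$ and satisfies \eqref{type}. Given $z$, the two sides of \eqref{type} are equal and independent, hence constant. So $z$ determines the piece.

We conclude that $|\pi_h|\leq|\pi^*|\leq(1+\delta)\varrho(h)\m_s(E_h)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Equivalence between the Curvature Conditions}\label{equivalence}

On a non-branching space the curvature conditions have a form that holds along almost every geodesic \cite{Braun}. The following distributional statement takes its place.

\begin{theorem}[Weak-type density bound]\label{weaktype}
Assume {\rm(H)}, let $q\in(0,1)$, and let $\mu_i=\rho_i\m$ be a $q$-timelike pair. There is a probability measure $\hat\eta$ on triples $(\gamma,V_0,V_1)$ with the following properties.
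\begin{enumerate}
\item The law of $\gamma$ is a $q$-optimal plan from $\mu_0$ to $\mu_1$.
\item For $i=0,1$, $V_i=1/(U_i\rho_i(\gamma_i))$, where $U_i$ is uniform on $(0,1)$ and independent of $(\gamma_i,\ell(\gamma))$.
\item For all $t\in(0,1)$ and $v>0$ we have $(e_t)_\#(\hat\eta|_{\{V_t>v\}})\leq\m/v$, where
\[V_t^{1/N}:=\tau_{K,N}^{(1-t)}(\ell(\gamma))V_0^{1/N}+\tau_{K,N}^{(t)}(\ell(\gamma))V_1^{1/N}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{contract}, on $[0,1/2]$ and time-reversed on $[1/2,1]$, there is a $q$-optimal plan $\eta$ with $\|\eta_s-\mu_i\|\to0$ as $s\to i$, for $i=0,1$. Let $k$ be a large integer and put $b:=1/k$. The mass discarded below will tend to zero as $k\to\infty$.

\paragraph{Step 1: Attaching marks.}
By Lemma \ref{potentials}, after discarding mass we can split $\eta$ into finitely many parts, each carried by a family $\G$ as in Section \ref{slicing}. We take the intervals $[\lambda_-,\lambda_+]$ to be disjoint and of length at most $1/k$, and we put $\kappa:=\min\{K\lambda_-^2/n,K\lambda_+^2/n,\pi^2\}-1/k$. Choose times $b=s_0<\dots<s_M=b'$ which are good for every part, with $b'\geq1-2b$ and mesh at most $1/k$. Discard mass so that the marginals at times $b,b'$ are at most $\mu_0,\mu_1$. With $U$ uniform on $(0,1)$ and independent of $\gamma$, put
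\[V_0:=\frac1{U\rho_0(\gamma_b)},\qquad V_1:=\frac1{U\rho_1(\gamma_{b'})},\qquad r_b:=V_0^{1/n},\qquad r_{b'}:=\big(V_1/\vartheta_{b'}(\gamma_{b'})\big)^{1/n}.\]
In each part, the laws of $(\gamma_b,r_b)$ and $(\gamma_{b'},r_{b'})$ are at most $\m_b\otimes\varrho$ and $\m_{b'}\otimes\varrho$. Discard mass once more so that the marks lie in a compact subinterval of $(0,\infty)$.

\paragraph{Step 2: Interpolating the marks.}
Work within one part. The action $\int(\dot r^2-\kappa r^2)$ on a subinterval of $[b,b']$ has, for given end values, a unique minimizer, because $\kappa<\pi^2$. It solves $\ddot r+\kappa r=0$, and it is positive if the end values are. The minimal action is a positive multiple of $-r_0r_1$ plus a function of $r_0$ and a function of $r_1$, where $r_0,r_1$ are the end values.

Among measures on pairs $(\gamma,r)$, with $\gamma\in\G$, $r$ a path of marks, and the given laws at times $b$ and $b'$, choose one of least total action. Suppose that the law of $(\gamma_{s_{i-1}},r_{s_{i-1}})$ is at most $\m_{s_{i-1}}\otimes\varrho$. Apply Proposition \ref{marked} at the times $s_{i-1}<s_i<b'$, interpolate the new marks by solutions, and glue the old part on $[b,s_{i-1}]$ to the result. By switching, the geodesics remain in $\G$. The action has not increased, so it is still minimal, and the paths of marks are still solutions on all of $[b,b']$. The laws at the times $s_0,\dots,s_{i-1},b'$ are unchanged. By induction, the law of $(\gamma_s,r_s)$ is at most $\m_s\otimes\varrho$ at all the times $s=s_i$ simultaneously.

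Finally glue on the original parts of the geodesics before $b$ and after $b'$, conditioning on position and mark. With $V_0=r_b^n$ and $V_1=\vartheta_{b'}r_{b'}^n$, this restores the laws of $(\gamma_i,\ell(\gamma),V_i)$ from Step 1.

Let $s=s_i$ with $0<i<M$, let $t=(s-b)/(b'-b)$, and let $\omega_0,\omega_1$ be the coefficients for $b<s<b'$. Lemma \ref{thickness}(3) and H\"older's inequality give, almost everywhere,
\[\vartheta_sr_s^n\geq(1-t+t\vartheta_{b'})(\omega_0r_b+\omega_1r_{b'})^n\geq\Big[\big((1-t)\omega_0^nV_0\big)^{1/N}+\big(t\omega_1^nV_1\big)^{1/N}\Big]^N=:V^k_s .\]
Since $\int_r^\infty\varrho=r^{-n}$, the geodesics with $V_s^k>v$ have $s$-marginal at most $(\vartheta_s/v)\m_s\leq\m/v$. The sum of the new parts is a rerouting of what was retained of $\eta$. By (R3) their $s$-marginals are mutually singular, so the bound $\m/v$ holds for the sum.

\paragraph{Step 3: Passing to the limit.}
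By Lusin's theorem and the choice of $\eta$, we have $\rho_0(\gamma_b)\to\rho_0(\gamma_0)$ and $\rho_1(\gamma_{b'})\to\rho_1(\gamma_1)$ in $\eta$-measure as $k\to\infty$. So the laws of $(\gamma_i,\ell(\gamma),V_i)$ converge to those described in property 2. By Lemma \ref{compact} our measures are tight; let $\hat\eta$ be a limit. It has the same endpoint marginals and the same law of lengths as $\eta$, which gives property 1. If $(\gamma,V_0,V_1)$ converges and the partition time $s$ tends to $t\in(0,1)$, then $\kappa\to\min\{K\ell(\gamma)^2/n,\pi^2\}$, and so $V_s^k\to V_t$ in $(0,\infty]$. Testing against non-negative continuous functions and using Fatou's lemma gives property 3.
\end{proof}

\begin{theorem}\label{main}
If {\rm(H)} holds, then $X$ satisfies $\TCD_q(K,N)$ and $\TCD_q^e(K,N)$ for every $q\in(0,1)$. Consequently parts 1 and 2 of the theorem in the introduction hold.
\end{theorem}
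\begin{proof}
Let $\hat\eta$ be given by Theorem \ref{weaktype}, and let $\eta$ be the law of $\gamma$. Property 3 shows that $V_t<\infty$ almost surely and that $\eta_t=\rho_t\m$ is absolutely continuous. It also says that, given $\gamma_t=z$, the probability of $V_t>v$ is at most $1/(v\rho_t(z))$. Thus $V_t$ is stochastically dominated by $1/(U\rho_t(\gamma_t))$, with $U$ uniform and independent of $\gamma$.

Let $N'\geq N$ and $c:=\int_0^1u^{-1/N'}du<\infty$. By concavity of $x\mapsto x^{N/N'}$ and \eqref{coeff},
\[-cS_{N'}(\eta_t)\geq\int V_t^{1/N'}d\hat\eta\geq\int\tau_{K,N'}^{(1-t)}(\ell(\gamma))V_0^{1/N'}+\tau_{K,N'}^{(t)}(\ell(\gamma))V_1^{1/N'}d\hat\eta .\]
By property 2, the right side is $c$ times the right side of the $\TCD_q(K,N)$ inequality.

In the same way, $1-\Ent(\eta_t)\geq\int\log V_t\,d\hat\eta$, while $\int\log V_i\,d\hat\eta=1-\Ent(\mu_i)$. By \eqref{coeff},
\[\tfrac1N\log V_t\geq\log\Big(\sigma_{K/N}^{(1-t)}(\ell(\gamma))V_0^{1/N}+\sigma_{K/N}^{(t)}(\ell(\gamma))V_1^{1/N}\Big).\]
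As observed in \cite{EKS}, the right side is convex in $(\log V_0,\log V_1,\ell(\gamma)^2)$, being the logarithm of a sum of log-convex functions. Jensen's inequality gives $\TCD^e_q(K,N)$; if an endpoint has infinite entropy, we first drop its term. Proposition \ref{easy} closes the circle of implications.
\end{proof}

{\bf Remark:} Hypothesis (H) enters only through Lemma \ref{dirac} and Proposition \ref{slab}, whose conclusions survive the limit $N'\downarrow N$. So it suffices to assume (H) for every $N'>N$, as is done in \cite{F}.

\subsection{A Branching Counterexample for $K>0$}

For $K>0$ the inequality $\sTBM_q(K,N)$ says more than $\sTBM_q(0,N)$ only on totally timelike pairs. In the next example such pairs are narrow, and they gain volume by branching sideways.

\begin{theorem}\label{example}
Let $K>0$ and $N>2$. There is a compact space satisfying our standing assumptions which satisfies $\sTBM_q(K,N)$ for every $q\in(0,1)$, but satisfies $\TCD_q(K',N')$ for no $q\in(0,1)$, $K'>0$ and $N'>1$.
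\end{theorem}
\begin{proof}
Since $\ell$ can be rescaled, it suffices to find one $K>0$. Let $X:=[0,T_0]\times[-1,1]$, where $T_0<1/2$ is small in terms of $N$. Write $x=(x^0,x^1)$ and $y-x=(T,\xi)$, and put
\[\m:=\big(2-(x^1)^2\big)^{N-2}dx,\qquad\ell(x,y):=\min\big\{T,\,2\sqrt{T^2-\xi^2}\big\}\quad\text{if }|\xi|\leq T,\]
with $\ell:=-\infty$ otherwise. As a function of $y-x$, $\ell$ is concave and homogeneous. So the reverse triangle inequality holds and segments are geodesics. Adding a non-zero null vector to a causal vector strictly increases $\ell$ if the sum is timelike, which gives regularity. Note that $\ell=T$ when $|\xi|\leq\sqrt3\,T/2$. For compact $A,B$ put $R_t:=(1-t)\m(A)^{1/N}+t\m(B)^{1/N}$. Below, $c$ denotes positive constants depending only on $N$.

\paragraph{Step 1: Straight interpolation.}
Let $(A,B)$ be $q$-timelike. We claim that there is a $q$-optimal coupling $\pi$ of $\m_A$ and $\m_B$ whose linear interpolation $\mu_t$ satisfies
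\begin{equation}\label{straight}
\mu_t\leq R_t^{-N}\m,\qquad-S_N(\mu_{1/2})\geq R_{1/2}\int(1+\xi^2/8)^{1-2/N}d\pi .
\end{equation}
First replace $\ell^q$ by a smooth uniformly concave function of $y-x$. It is classical that the optimal coupling is then induced by a map whose derivative exists almost everywhere and has positive eigenvalues, that the interpolating maps are essentially injective, and that the Jacobian equation holds; see \cite[Chs.\ 10, 11]{Villani}. So the square root of the Jacobian is concave in $t$. The function $2-(x^1)^2$ exceeds its linear interpolation by $t(1-t)\xi^2$. H\"older's inequality therefore bounds the density along each segment:
\[\rho_t^{-1/N}\geq\big(1+t(1-t)\xi^2/2\big)^{1-2/N}R_t .\]
This gives \eqref{straight} for the smooth cost. Now approximate $\ell^q$ from above by such costs, using sup-convolution and mollification. A weak limit of the couplings is $q$-optimal, and \eqref{straight} passes to the limit by semicontinuity.

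For $q$-separated pairs $\pi$ is timelike, so weak $\sTBM_q^*(0,N)$ holds. By Theorem \ref{main}, $X$ satisfies $\TCD_q(0,N)$. This proves $\sTBM_q(K,N)$ for pairs with $\Theta=0$.

\paragraph{Step 2: A gain at the midpoint.}
Suppose $\Theta=\inf_{A\times B}\ell_+>0$. We find a $q$-optimal plan with $\eta_{1/2}\ll\m$ and
\begin{equation}\label{gain}
-S_N(\eta_{1/2})\geq(1+c\Theta^2)R_{1/2}.
\end{equation}
Fix $\delta>0$ with $(1-\delta)(65/64)^{1/N}\geq1+\delta$. Call a pair {\it slow} if $|\xi|\leq T/2$. The other pairs have $|\xi|\geq\Theta/2$, so if they carry $\pi$-mass at least $\delta$, then \eqref{gain} follows from \eqref{straight}.

Otherwise let $x_*$ be a latest point of $A$, let $y_*$ be an earliest point of $B$, and put $x_c:=(x_*^1+y_*^1)/2$. By symmetry we may assume $x_c\leq0$. For $(x,y)\in A\times B$, the relations $x\leq y_*$ and $x_*\leq y$ show that the straight midpoint $z$ satisfies $|z^1-x_c|\leq T$. Divide the slow pairs into classes $D/2\leq T<D$, where $D\in2^{\mathbb Z}$. In each class move the midpoint by
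\[z^1\mapsto z^1+(z^1-x_c+D)/32 .\]
The shift is to the right and is at most $T/8$. So the new point lies in $X$, and it is still a midpoint of $x$ and $y$, since $3/8<\sqrt3/4$. If $T_0$ is small, this map expands $\m$ by a factor of at least $65/64$. The coupling is unchanged, and different classes have different lengths, so by (R3) their new midpoint measures are mutually singular. The slow mass, which is at least $1-\delta$, now has density at most $(64/65)R_{1/2}^{-N}$. Hence $-S_N(\eta_{1/2})\geq(1+\delta)R_{1/2}$, and \eqref{gain} holds.

Now reroute each half of the plan using $\TCD_q(0,N)$. For all $t$ this gives
\[\m(\spt\eta_t)^{1/N}\geq-S_N(\eta_t)\geq R_t+2c\min\{t,1-t\}\,\Theta^2R_{1/2}.\]
By \eqref{expansion}, this implies the inequality $\sTBM_q(K,N)$ for a small $K>0$ depending only on $N$.

\paragraph{Step 3: Failure of the curvature bound.}
Let $A:=[0,T_0/4]\times[-1,1]$ and $B:=A+(T_0/2,0)$. Every coupling of $\m_A$ and $\m_B$ satisfies $\int\ell^q\leq\int T^q\leq(T_0/2)^q$, and translation gives equality. So the pair is $q$-timelike, and every optimal plan has $\ell(\gamma)=T=T_0/2$ almost surely. Along such a geodesic the coordinate $x^0$ is affine, so $\spt\eta_{1/2}\subset A+(T_0/4,0)$. Thus $\m(\spt\eta_{1/2})\leq\m(A)=\m(B)$, whereas $2\tau^{(1/2)}_{K',N'}(T_0/2)>1$ for $K'>0$. Therefore $\pTBM_q(K',N')$ fails, and by Proposition \ref{easy} so does $\TCD_q(K',N')$.
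\end{proof}

{\bf Remark:} For totally timelike pairs $\spt\eta_t\subset G_t(A,B)$. So this space also satisfies the ordinary inequality $\TBM(K,N)$ of \cite{F}, in which $G_t(A,B)$ replaces $\spt\eta_t$.

\end{document}
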